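# Solving the Quantum Spectral Curve of AdS₅/CFT₄ to $n$ Digits in Nearly Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the Quantum Spectral Curve of planar $\mathcal N=4$ super Yang–Mills and prove that it converges. At any finite coupling it computes an isolated solution to $n$ digits in $n^2(\log n)^{O(1)}$ bit operations. The algorithm of Gromov, Levkovich-Maslyuk and Sizov, including its later implementations, takes of order $n^4$. Up to logarithms, our cost is that of writing down the $\mathbf P$-functions to this accuracy. No symmetry of the state is assumed, the spin may be complex, and the Jacobian may be degenerate.

## 1 Introduction

The Quantum Spectral Curve (QSC) [1,2] turns the spectral problem of planar $\mathcal N=4$ SYM into a Riemann–Hilbert problem for a few functions. It has been solved in expansions at weak coupling [3], small spin [4] and strong coupling [5]. For a generic state at finite coupling it has to be solved numerically.

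The standard method is due to Gromov, Levkovich-Maslyuk and Sizov [6]. They truncate the $\mathbf P$-functions and solve a difference equation far from the cut by an asymptotic series. They then carry the solution to the cut in unit steps and adjust the coefficients by a Newton-type iteration. The method was implemented in C++ in [7], extended to two non-integer spins in [8], and developed into a solver for generic states in [9]. A formulation in terms of densities [10] reaches much larger couplings. In the recent solver for the Wilson line [11], most of the time is spent on a finite-difference Jacobian.

Two limitations remain. First, the quadratic convergence seen in these works concerns the truncated problem, and we know of no proof that controls the truncations.

Second, the cost grows quickly with the precision. For $n$ digits one needs of order $n$ coefficients and sampling points. The divergent large-$u$ series must be used at a height of order $n$. One evaluation of the equations therefore takes $n^2$ matrix products. The Jacobian takes $n^3$ operations, as does the dense linear solve. With $n$-digit numbers this amounts to $n^4$ bit operations, up to logarithms. The method of [10] avoids the unit steps but keeps a Newton step in all the parameters.

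In this paper we prove convergence and reduce the exponent from 4 to 2. Three observations make this possible.

1. The product of $2^j$ consecutive transfer matrices is a bounded analytic function outside a disc of radius of order $2^j$. Repeated doubling replaces the $n$ unit steps by $O(\log n)$ blocks.
2. The positive Fourier modes of the gluing conditions form a fixed-point equation for a smoothing map. All but finitely many coefficients can be eliminated without forming their Jacobian.
3. The remaining finite system, and each of its derivatives, can be evaluated at the same cost. This allows us to treat degenerate solutions.

We use several known techniques. Infinite-product solutions of difference equations go back to Birkhoff [12]. Our doubling is related to the multipole method and to fast products of shifted polynomial matrices [13]. We also use relaxed multiplication [14], iterative refinement [15], the splitting into a finite block and a contracting tail familiar from computer-assisted proofs [16], and deflation [17]. Imposing the gluing conditions on Fourier modes follows [9]. Complexity bounds with higher exponents are known for Feigenbaum's functional equation [18].

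Our result is a theorem about cost. We have not implemented the algorithm and report no new numerical values. Like the earlier methods, it refines a solution from a nearby starting point, and we do not prove that solutions exist.

Section 2 reviews the QSC and states the theorem. Section 3 describes the method and proves the theorem for regular solutions. Section 4 treats degenerate solutions and non-integer spin.

## 2 Review of the AdS/CFT Quantum Spectral Curve

Let $g=\sqrt\lambda/4\pi$ and $u=g(x+1/x)$, with $|x|>1$ on the main sheet. A tilde denotes continuation through the cut $[-2g,2g]$. Write $\mathbf P=(\mathbf P_a)$ and $\mathbf P^\vee=(\mathbf P^a)$ as columns. Their exponents $\tilde M_a$ differ by integers. Using the symmetry $\mathbf P\to x^\sigma\mathbf P$, $\mathbf P^\vee\to x^{-\sigma}\mathbf P^\vee$, we replace them by the integers $m_a=\tilde M_a-\tilde M_4$. Then

$$
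\binom{\mathbf P}{\mathbf P^\vee}=x^{-\nu}p(x),\qquad p(x)=\sum_{k\ge0}c_kx^{-k},\qquad \mathbf P^a\mathbf P_a=0, \tag{2.1}
$$

where $c_k\in\mathbb C^8$, $\sum|c_k|<\infty$, $m=\mathrm{diag}(m_a)$ and $\nu=\mathrm{diag}(m,1-m)$.

Let $Y(u)=\mathcal Q^{\downarrow}_{a|i}(u+\frac i2)$ and $Z(u)=\mathcal Q^{\uparrow}_{a|i}(u-\frac i2)$ be the $4\times4$ matrices analytic for $\mathrm{Im}\,u>-1$ and $\mathrm{Im}\,u<1$ respectively. They satisfy

$$
Y(u-i)=U_+(u)Y(u),\qquad Z(u+i)=U_-(u)Z(u),\qquad U_\pm=1\pm\mathbf P\,\mathbf P^{\vee T}. \tag{2.2}
$$

In its half-plane, each has an asymptotic expansion

$$
u^{-m}\Big(F_0+\frac{F_1}{u}+\cdots\Big)\Phi(u),\qquad \Phi=u^Du^\kappa,\qquad \det F_0\ne0. \tag{2.3}
$$

Here $D$ is a fixed diagonal integer matrix, and $\kappa$ is a constant matrix with $\kappa_{ij}=0$ whenever $D_i>D_j$. The usual pure basis has $D=0$ and $\kappa=\mathrm{diag}(\hat M_i-\tilde M_4)$, where the $\hat M_i$ are linear in $\Delta,S_1,S_2$ [2]. The general form allows logarithms. Since $\det U_\pm=1$, the determinants of $Y$ and $Z$ are periodic, and by (2.3) they do not vanish.

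The $\mathbf Q$-functions are $\mathbf Q=-Y^T\mathbf P^\vee$ and $\mathbf Q^\vee=-Y^{-1}\mathbf P$. The same formulas with $Z$ define $\mathbf Q_\uparrow$ and $\mathbf Q_\uparrow^\vee$. The system is closed by the gluing conditions [8,9,19]

$$
\tilde{\mathbf Q}^\vee=G\,\mathbf Q_\uparrow,\qquad \tilde{\mathbf Q}=G'\,\mathbf Q^\vee_\uparrow .
$$

The matrices $G,G'$ are constant for local operators. For non-integer spin they are Laurent polynomials in $e^{2\pi u}$ of fixed degree.

Neither $Y$ nor $Z$ has a cut on the real axis, so the tilde acts only on (2.1), by $x\to1/x$. The gluing conditions thus read $p(1/x)=R(x)$, where

$$
R(x)=x^{-\nu}\begin{pmatrix}0&YGZ^T\\ Y^{-T}G'Z^{-1}&0\end{pmatrix}x^{-\nu}p(x)=\sum_{k\in\mathbb Z}R_kx^k. \tag{2.4}
$$

Equivalently,

$$
c_k=R_k\quad(k\ge0),\qquad R_k=0\quad(k<0). \tag{2.5}
$$

The unknown is $z=(t,c)$, with norm $\|z\|=|t|+\sum|c_k|$. The finite vector $t$ contains the charges, the coefficients of $G$ and $G'$, and the data $\kappa,F_0,\dots,F_r$ for both $Y$ and $Z$. The integer $r$ is chosen below, large enough that these data determine the later $F_k$.

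We call the remaining equations *side conditions*. They are the coefficients of $\mathbf P^a\mathbf P_a=0$, the relations of $\kappa$ and $c_0$ to the charges, the values of the fixed charges, the prescribed form of $G,G'$, and any gauge or symmetry conditions. We use only one property of them: each is polynomial in $t$, in exponentials of linear functions of $t$, and in finitely many $c_k$.

The notation $\tilde O$ suppresses powers of $\log n$. A number, or a vector $z$, is *fast* if it can be computed to within $2^{-n}$ in $\tilde O(n^2)$ bit operations. For example, $g$ is fast when $\lambda$ is rational. A solution is *regular* if the linearized equations have no nonzero solution.

**Theorem.** *Let $g>0$ and the constants in the side conditions be fast, and let $z_*$ be a solution of the QSC.*

*(a) Near $z_*$, the QSC is equivalent to a system of holomorphic equations in finitely many unknowns.*

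*(b) If $z_*$ is regular, it is fast. It is computed by a Newton iteration that converges quadratically from every sufficiently close starting point.*

*(c) In all cases, every neighbourhood of $z_*$ contains a fast solution. Hence $z_*$ is fast if it is isolated. Its dimension $\Delta$ is fast if $\Delta$ takes a single value on the solutions near $z_*$, and the same holds for the spin at fixed $\Delta$.*

The last condition holds whenever $z_*$ is isolated up to gauge transformations. The implied constants depend on $g$ and on $z_*$.

## 3 Description of the Method

Below, $C$ denotes constants independent of the precision and of the truncation orders. We use three standard facts.

- Arithmetic operations, square roots, $\exp$ and $\log$ cost $\tilde O(n)$ at $n$ bits [20].
- Two polynomials of degree $N$ with $B$-bit coefficients can be multiplied in $\tilde O(NB)$ bit operations [21, Theorem 3].
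- A polynomial of degree $N$, whose coefficients have absolute sum at most $2^B$, can be evaluated to within $2^{-B}$ at $N$ points of modulus at most $2^\Gamma$, $\Gamma\ge1$, in $\tilde O(N(B+N\Gamma))$ bit operations [21, Theorem 9]. This includes the discrete Fourier transform.

Fix a rational $\rho>1$ with $g(\rho^3-\rho^{-3})<\frac12$, and let $\mathcal A$ be the annulus $\rho\le|x|\le\rho^3$. Its image in the $u$-plane lies in the strip $|\mathrm{Im}\,u|<\frac12$. We introduce the weaker norm

$$
\|z\|_-=|t|+\sum_k|c_k|\rho^{-k},
$$

which bounds $p$ on $|x|\ge\rho$. Let $\mathcal B$ be the ball $\|z-z_*\|_-<2\delta$, where $\delta$ will be decreased finitely many times. Let $\mathcal B'$ be the concentric ball of radius $\delta$.

### 3.1 Step 1: Constructing $\mathcal Q_{a|i}$

We treat $Y$. The construction of $Z$ is the same with $i\to-i$ and $U_+\to U_-$.

Set $X=u^mY$, so that $X(u-i)=V^\circ(u)X(u)$, and define

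$$
V^\circ=(u-i)^mU_+u^{-m},\qquad \Lambda=\Phi(u-i)\Phi(u)^{-1}=(u-i)^D(1-i/u)^\kappa u^{-D}.
$$

Choose $r_0\ge2$ so that $|x(u)|>\rho$ for $|u|\ge r_0$. In this region $V^\circ$ and $\Lambda$ are holomorphic and equal to $1+O(1/u)$. For $V^\circ$ this follows from (2.1). For $\Lambda$ it follows because $u^D\kappa u^{-D}$ is a polynomial in $1/u$. Choose $\beta\ge1$ such that, at $z_*$ and with room to spare,

$$
\|V^\circ-1\|,\ \|\Lambda-1\|\le\frac{\beta}{|u|},\qquad \|\Phi\|\le C|u|^\beta , \tag{3.1}
$$

the last bound being for $\mathrm{Im}\,u\ge0$. Then fix an integer $r>\max(4\beta,r_0)$.

**Large $u$.** Write $F^{(M)}=\sum_{k\le M}F_ku^{-k}$. The recursion for $F_k$ can be resonant at low orders, which is why $F_0,\dots,F_r$ are kept as unknowns. Let $E(u)$ be the sum of the terms $u^{-1},\dots,u^{-r-1}$ in the expansion of

$$
F^{(r)}(u-i)\,\Lambda(u)\,F^{(r)}(u)^{-1}-V^\circ(u).
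$$

We put $V=V^\circ+E$ and add the finitely many equations $E=0$ to the system. They hold on every solution. For small $\delta$, the bounds (3.1) therefore hold throughout $\mathcal B$ with $V$ in place of $V^\circ$.

Define $\mathcal L[F]=F(u-i)\Lambda-VF$. By construction $\mathcal L[F^{(r)}]=O(u^{-r-2})$ for every $z\in\mathcal B$. For $k>r$, the vanishing of the $u^{-k-1}$ term of $\mathcal L[F]$ reads

$$
ikF_k+F_k\Lambda_1-V_1F_k=-\sum_{l<k}[u^{-(k+1-l)}]\Big\{(1-i/u)^{-l}F_l\Lambda-VF_l\Big\}. \tag{3.2}
$$

Here $V_1,\Lambda_1$ are the coefficients of $1/u$, and $[u^{-j}]$ extracts a coefficient. The left side has norm at least $(k-2\beta)\|F_k\|\ge\frac k2\|F_k\|$, so $F_k$ is uniquely determined.

Put $\Pi_k(u)=V(u+i)V(u+2i)\cdots V(u+ik)$.

**Lemma 1.** *For $z\in\mathcal B$, $\mathrm{Im}\,u\ge0$, $|u|\ge r_0$ and $M\ge r$, the limit*

$$
X(u)=\lim_{k\to\infty}\Pi_k(u)\,(F^{(M)}\Phi)(u+ik)
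$$

*exists and is independent of $M$. It is holomorphic in $u$ and $z$, and bounded uniformly in $z$ for bounded $u$. Moreover $\|F_k\|\le C(50M)^k$ for $k\le M$, and for $|u|\ge100M$,*

$$
\|X-F^{(M)}\Phi\|\le CM^{2\beta+2}\left(\frac{100M}{|u|}\right)^{M-2\beta}. \tag{3.3}
$$

*Proof.* On the circle $|u|=2k$ we have $|1-i/u|^{-l}\le2$ for $l<k$, and $\|V\|,\|\Lambda\|\le2$. The brace in (3.2) is thus bounded by $6\|F_l\|$. Cauchy's estimate gives, for $r<k\le M$,

$$
\|F_k\|\le24\sum_{l<k}(2M)^{k-l}\|F_l\|. \tag{3.4}
$$

The partial sums of $\|F_k\|/(2M)^k$ therefore grow by at most a factor 25 at each step. This proves the bound on $F_k$.

It follows that $\mathcal L[F^{(M)}]$ is bounded by $C$ on $|u|=100M$. It vanishes to order $M+2$ at infinity, so outside this circle the maximum principle gives

$$
\|\mathcal L[F^{(M)}]\|\le C(100M/|u|)^{M+2}. \tag{3.5}
$$

For $\mathrm{Im}\,u\ge0$ we have $|u+ik|\ge\max(|u|,k)$. By (3.1), $\|\Pi_k\|\le\exp(\beta\sum_{l\le k}1/l)\le Ck^\beta$. Taking successive differences in the sequence that defines $X$ gives

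$$
X-F^{(M)}\Phi=-\sum_{k\ge1}\Pi_{k-1}(u)\,\big(\mathcal L[F^{(M)}]\,\Phi\big)(u+ik).
$$

For fixed $M$ the terms are $O(k^{2\beta-M-2})$, uniformly in $z$. This proves convergence, boundedness and holomorphy. Changing $M$ changes the $k$-th member of the sequence by $O(k^{2\beta-r-1})$, so the limit is unchanged.

Finally, let $|u|\ge100M$. By (3.5) the $k$-th term is at most $C|u+ik|^{2\beta}(100M/|u+ik|)^{M+2}$. This is at most $k^{-2}$ times the right side of (3.3), and summing over $k$ completes the proof. ∎

If $E=0$, then $X$ solves the original difference equation and has the expansion required by (2.3). Conversely, a solution with that expansion equals $\Pi_k(u)X(u+ik)$ for every $k$, so it coincides with the limit in Lemma 1.

Let $\varrho_j=2^{j+1}(r_0+1)$, and fix an integer $s\ge\varrho_0+\max_{\mathcal A}|u|$. For $x\in\mathcal A$ and all $z\in\mathcal B$ we define

$$
Y(u)=U_+(u+i)\cdots U_+(u+is)\,(u+is)^{-m}X(u+is). \tag{3.6}
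$$

The points $u+il$ with $l\ge1$ lie above the strip $|\mathrm{Im}\,u|\le\frac12$, so $p$ is needed only where $|x|>\rho$. Hence $Y$ is a bounded holomorphic function of $z\in\mathcal B$. After decreasing $\delta$, so is $Y^{-1}$.

**Lemma 2.** *For $z\in\mathcal B'$ with $\|z\|$ bounded, $Y$ can be evaluated to within $2^{-n}$ at $O(n)$ points of $\mathcal A$ in $\tilde O(n^2)$ bit operations.*

*Proof.* By Cauchy's estimate, $Y$ is Lipschitz in the norm $\|\cdot\|_-$. We may therefore truncate $p$ after $O(n)$ terms. Then $U_+$ and $V$ can be sampled at $\tilde O(n)$ points by multipoint evaluation. The same is true of $\Lambda$ and $\Phi$, since the matrix powers in them are exponential series in one scalar logarithm, which we truncate after $\tilde O(n)$ terms.

We will use an interpolation estimate. Let $f$ be holomorphic and bounded for $|u|\ge\varrho/2$, including infinity. Its coefficients in the variable $\varrho/u$ are $O(2^{-k})$. Interpolating at $N$ equally spaced points of $|u|=\varrho$, by a polynomial in $\varrho/u$, thus gives an error $O(2^{-N})$ on $|u|\ge\varrho$. An error $\varepsilon$ in the samples adds at most $N\varepsilon$.

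*The asymptotic series.* Take $M=2n$. The Laurent coefficients of $V$ and $\Lambda$ are obtained by interpolation. The triangular system (3.2) is built from multiplication by these two series and from the shift

$$
(u-i)^{-l}=\sum_{k\ge l}(k-1)!\;\frac{i^{k-l}}{(k-l)!}\;\frac1{(l-1)!}\;u^{-k}\qquad(l\ge1).
$$

The shift is a convolution between two diagonal scalings. The contribution of $q$ consecutive $F_l$ to the next $q$ equations is therefore given by $O(1)$ polynomial products of length $O(q)$.

We solve the first half of the system recursively, add its contribution to the second half, and solve the second half recursively. With $B$-bit numbers this costs $\tilde O(MB)$. All quantities are at most $M^{O(M)}$, so the computed $F_k$ satisfy (3.2) up to errors $M^{O(M)}2^{-B}$. Their errors obey (3.4) with an inhomogeneous term of that size, and so remain $M^{O(M)}2^{-B}$. Thus $B=O(M\log M)$ suffices.

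By (3.3) and multipoint evaluation, we obtain $X$ at any $O(n)$ points of the upper half-plane with $200M\le|u|\le CM$. The error is $n^{O(1)}2^{-2n}$.

*Doubling.* The matrices $W_j=\Pi_{2^j}$ satisfy

$$
W_{j+1}(u)=W_j(u)\,W_j(u+i2^j). \tag{3.7}
$$

For $|u|\ge\varrho_j/2$ and $1\le l\le2^j$ we have $|u+il|\ge2^jr_0$. Hence $W_j$ is holomorphic there, with $\|W_j\|\le e^{\beta/r_0}$ **uniformly in $j$**.

We represent $W_j$ by its interpolant at $N$ points of $|u|=\varrho_j$. If $|u|=\varrho_{j+1}$, both arguments on the right of (3.7) have modulus at least $\varrho_j$. Two multipoint evaluations and one Fourier transform therefore give the next interpolant.

The errors satisfy $\varepsilon_{j+1}\le CN(\varepsilon_j+2^{-N})$. After $O(\log n)$ levels they are $2^{-N+O(\log^2n)}$. We take $N=3n$, and each level costs $\tilde O(n^2)$.

*Transport to the cut.* Choose the least $J$ with $\varrho_J\ge200M$, so that $J=O(\log n)$. With factors ordered by increasing $j$ and then increasing $l$,

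$$
X(u+is)=\Bigg[\prod_{j=0}^{J-1}\ \prod_{l=s}^{2s-1}W_j(u+il2^j)\Bigg]X(u+is2^J). \tag{3.8}
$$

For $l\ge s$ we have $|u+il2^j|\ge2^j(s-|u|)\ge\varrho_j$. All the approximations above are therefore valid at these arguments. There are $sJ=O(\log n)$ bounded factors. Each needs one multipoint evaluation, and together they amplify errors by $n^{O(1)}$. Formula (3.6) now gives $Y$. ∎

### 3.2 Step 2: Imposing the gluing conditions

By Step 1, $R(x)$ in (2.4) is bounded and holomorphic in $z\in\mathcal B$ for $x\in\mathcal A$. Apply Cauchy's estimate first in $x$, on $|x|=\rho^3$, and then in $z$. For $z\in\mathcal B'$, $k\ge0$ and $j=0,1,2$ this gives

$$
\big|\partial_z^jR_k(z)[y_1,\dots,y_j]\big|\le C\rho^{-3k}\,\|y_1\|_-\cdots\|y_j\|_- . \tag{3.9}
$$

The high modes of $R$ are thus exponentially small, and $R$ depends exponentially weakly on the high modes of $p$.

On the middle circle $|x|=\rho^2$, the Fourier coefficients of $R$ are $O(\rho^{-|k|})$ for both signs of $k$. We sample $R$ there at $O(n)$ points, using Lemma 2, and take a Fourier transform. This gives the following.

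**Lemma 3.** *For $z\in\mathcal B'$ with $\|z\|$ bounded, the sequence $(R_k)_{k\ge0}$ can be computed to within $2^{-n}$ in $\ell^1$ in $\tilde O(n^2)$ bit operations. So can each fixed $R_k$ with $k<0$. Only $O(n)$ entries of $z$ are read, and only $O(n)$ entries are returned.*

### 3.3 Step 3: Reducing to a finite system

Split $z=(w,h)$, where

$$
w=(t,c_0,\dots,c_{N_0-1})\in\mathbb C^d,\qquad h=(c_k)_{k\ge N_0},
$$

and put $T_w(h)=(R_k)_{k\ge N_0}$. Since $\|h\|_-\le\rho^{-N_0}\|h\|$, we can choose $N_0$ so large that three conditions hold:

- $\|h_*\|\le\frac12$;
- $(w,h)\in\mathcal B'$ whenever $w$ is near $w_*$ and $\|h\|\le1$;
- on this set, $T_w$ and its first two derivatives in $h$ have norm at most $\frac1{16}$, by (3.9).

The integer $N_0$ does not depend on $n$.

The map $T_w$ is a contraction of the unit ball of $\ell^1$. Its fixed point $\tau(w)$ is holomorphic in $w$, being a uniform limit of iterates, and $\tau(w_*)=h_*$. Direct iteration would need of order $n$ evaluations. We can avoid this.

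**Lemma 4.** *The sequence $\tau(w)$ can be computed to within $2^{-n}$ in $\tilde O(n^2)$ bit operations.*

*Proof.* First consider the linear equation $(1-A)y=b$, where $A=\partial_hT_w(h)$, $\|h\|\le\frac12$, and $b$ has $O(n)$ nonzero entries. For $\|y\|\le2$,

$$
Ay=\frac{T_w(h+\epsilon y)-T_w(h)}{\epsilon}+O(\epsilon).
$$

By Lemma 3, we can compute $Ay$ to within $2^{-q}$ at cost $\tilde O(q^2)$. This cost depends on the requested accuracy $q$ and not on the length of $y$.

Put $\eta_j=2^{-2^j-1}$, so that $\eta_0=\frac14$ and $\eta_{j+1}=2\eta_j^2$. We define procedures $\mathsf S_j$ that return $y$ with

$$
\|b-(1-A)y\|\le\eta_j\|b\|.
$$

The procedure $\mathsf S_0$ returns $b$, which works because $\|A\|\le\frac1{16}$. The procedure $\mathsf S_{j+1}$ has three steps:

1. Compute $y'=\mathsf S_j(b)$.
2. Compute an approximation $e$ to $b-(1-A)y'$, with error at most $\frac14\eta_j^2\|b\|$.
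3. Return $y'+\mathsf S_j(e)$.

Since $\|e\|\le\frac{17}{16}\eta_j\|b\|$, the final residual is at most $\frac{21}{16}\eta_j^2\|b\|$. This leaves room for rounding. Each call can therefore rescale $b$ to norm about one and keep only $O(2^j+\log n)$ bits of each entry.

The costs $\mathcal C_j$ of these procedures satisfy

$$
\mathcal C_{j+1}\le2\,\mathcal C_j+\tilde O(4^j+n2^j),\qquad \mathcal C_0=\tilde O(n).
$$

The term $4^j$ is the application of $A$, and the term $n2^j$ is the vector arithmetic. For $2^j=O(n)$ we get $\mathcal C_j=\tilde O(n^2)$.

Now apply Newton's method $h\mapsto h+y$, with $(1-A)y=T_w(h)-h$, starting from $h=0$. The initial error is at most $\frac1{16}$. An exact step turns an error $\varepsilon$ into at most $\frac{16}{15}\cdot\frac1{32}\varepsilon^2$. Hence $O(\log n)$ steps, each solved to within $2^{-n-2}$, suffice. ∎

Substitute $h=\tau(w)$ into all the other equations. These are $c_k=R_k$ for $0\le k<N_0$, $R_k=0$ for $k<0$, the equations $E=0$ for $Y$ and $Z$, and the side conditions. We obtain a family

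$$
f_\alpha(w)=0 \tag{3.10}
$$

of scalar holomorphic equations on one ball in $\mathbb C^d$. Its zeros correspond exactly to the solutions of the QSC near $z_*$. This proves part (a).

Call a holomorphic function *fast* if, near the point considered, it can be evaluated to within $2^{-n}$ in $\tilde O(n^2)$ bit operations from an approximation to its argument. By Lemmas 3 and 4, each $f_\alpha$ is fast.

Suppose that $z_*$ is regular. If a vector $v$ is annihilated by all $df_\alpha(w_*)$, then $(v,\tau'(w_*)v)$ solves the linearized QSC, so $v=0$. We can therefore select $d$ of the $f_\alpha$ with independent differentials.

Newton's method for these $d$ functions converges quadratically to $w_*$ from any nearby point. Its Jacobian has fixed size and is computed by difference quotients at doubled precision. The whole iteration uses $O(\log n)$ evaluations of fast functions. One more use of Lemma 4 gives $h_*$. This proves part (b).

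**Error of a truncated solution.** Let $\mathcal E_\alpha(z)$ be the $d$ selected equations before the substitution $h=\tau(w)$. Contraction gives $\|h-\tau(w)\|\le\frac{16}{15}\|h-T_w(h)\|$. The inverse function theorem gives $|w-w_*|\le C\sum|f_\alpha(w)|$. Near a regular solution it follows that

$$
\|z-z_*\|\le C\Big(\|h-T_w(h)\|+\sum_\alpha|\mathcal E_\alpha(z)|\Big). \tag{3.11}
$$

A small residual therefore implies a small error, whichever solver produced $z$. By (3.9), the coefficients of $z_*$ beyond a cutoff $N$ have total size $O(\rho^{-3N})$.

## 4 Extension to Degenerate Solutions and Non-Integer Spin

### 4.1 Degenerate solutions

Newton's method loses its quadratic convergence when two solutions merge, a difficulty met in [6] near $\Delta=0$. To handle such points we note that fast functions are closed under three operations.

- *Composition.* Holomorphic functions are locally Lipschitz.
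- *Differentiation.* A difference quotient with step of order $2^{-n}$ needs function values to only $2n+O(1)$ bits.
- *Implicit solution.* Suppose $f(w_*)=0$ and $\partial_df(w_*)\ne0$. The local solution $w_d=\varphi(w_1,\dots,w_{d-1})$ is found by $O(\log n)$ Newton steps from a fixed rational starting value.

**Lemma 5.** *Let $\{f_\alpha\}$ be a family of fast functions, holomorphic on a common ball about $w_*\in\mathbb C^d$ and vanishing at $w_*$. Then every neighbourhood of $w_*$ contains a common zero with fast coordinates.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. If all $f_\alpha$ vanish identically, take a nearby point with rational coordinates.

Otherwise some $f_\alpha$ has a zero of finite order $k\ge1$ at $w_*$. One of its derivatives of order $k-1$ then vanishes at $w_*$ and has nonzero gradient there. This derivative is fast. After relabelling the coordinates, its zero set is a graph $w_d=\varphi(w')$ through $w_*$, with $\varphi$ fast.

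The functions $f_\alpha(w',\varphi(w'))$ satisfy the hypotheses in dimension $d-1$. They therefore have a fast common zero $\hat w'$ arbitrarily close to $w'_*$. The point $(\hat w',\varphi(\hat w'))$ is the required zero. ∎

Apply Lemma 5 to (3.10), and let $\hat w$ be the zero it provides. By Lemma 4, $(\hat w,\tau(\hat w))$ is a fast solution of the QSC. It can be taken arbitrarily close to $z_*$, which proves part (c).

In the degenerate case the algorithm needs a finite amount of information besides the starting point, namely which derivatives to use. We prove that a suitable choice exists, but give no procedure for finding it.

### 4.2 Complex spin, the intercept and branch points

For non-integer spin, the exponentials in $G$ and $G'$ are evaluated only on the compact set $\mathcal A$. They affect the constants and nothing else. The theorem thus applies to $S(\Delta)$ at any fast complex $\Delta$, on any sheet.

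For the pomeron intercept $j=2+S(0)$, we impose $\Delta=0$ and treat $S$ as an unknown. The logarithms that occur there [6] are described by a non-diagonal $\kappa$ in (2.3), which all our estimates allow.

The branch points of $S(\Delta)$ were located approximately in [6]. To compute one, fix the gauge, leave $\Delta$ free, and write $w=(\Delta,w')$. A solution fails to be regular at fixed $\Delta$ exactly when all $(d-1)\times(d-1)$ minors of $(\partial f_\alpha/\partial w')$ vanish. These minors are fast functions, so we may add them to (3.10). By Lemma 5, the position of any isolated point of this degeneracy locus can be computed to $n$ digits in $\tilde O(n^2)$ bit operations.

## 5 Conclusions and Future Directions

We have shown that every isolated solution of the QSC, at any finite coupling, can be computed to $n$ digits in $n^2(\log n)^{O(1)}$ bit operations, with all truncation errors controlled. The output consists of order $n$ coefficients with order $n$ digits each. No algorithm that writes out this list can be faster by more than logarithmic factors. We claim no such lower bound for $\Delta$ alone.

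Our constants are not optimized, and an implementation is needed to find the precision at which the method overtakes existing codes. The doubling (3.7) and the elimination in Lemma 4 can be added to those codes separately.

The dependence of the cost on $g$ remains open. Since $\rho\to1$ at strong coupling, it would be natural to combine our method with the densities of [10].

Finally, the system (3.10) is overdetermined. Showing that a square subsystem implies the remaining equations would allow numerical data to certify the existence of a solution at finite coupling.
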